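\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\TP}{\partial_\nu}
\newcommand{\RP}{\mathbb{R}_+}
\newcommand{\Sob}{\mathcal{H}}
\newcommand{\TSob}{\widetilde{\mathcal{H}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cint}{\frac{1}{2\pi i}\int_\Gamma}

\begin{document}

\title{Elliptic estimates for Bessel operators by a contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Gannot's theorem on elliptic estimates and
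regularity for boundary value problems with a Bessel operator in the normal
direction. The proof covers every order $\nu>0$, every boundary system
satisfying the Lopatinski\v{\i} condition, and all three levels of regularity
in the original statement. Its only model problem is the Dirichlet problem for
an ordinary differential operator with a complex parameter. A Cauchy integral
in this parameter produces a parametrix along the whole boundary, and the
Lopatinski\v{\i} condition becomes the ellipticity of an explicit square system.
\end{abstract}

\maketitle

\section{Introduction}

Mode analysis on asymptotically anti-de Sitter spacetimes leads to elliptic
operators $P$ on a compact manifold with boundary whose normal part is
\[
L=-\partial_x^2+(\nu^2-1/4)x^{-2},\qquad \nu>0,
\]
where $x$ is a boundary defining function. The solutions of $Lu=0$ are spanned
by $x^{1/2\pm\nu}$. If $0<\nu<1$, then both powers are square integrable near
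zero, and a boundary condition must relate their coefficients. If $\nu\geq1$,
then square integrability takes the place of a boundary condition. The main
theorem of Gannot \cite[Theorem 5.1]{gannot} gives elliptic estimates and
regularity near the boundary under a Lopatinski\v{\i} condition, for solutions
with zero, one or two twisted derivatives in $L^2$. It is restated below as
Theorem \ref{theo:main}, and the purpose of this paper is to prove it more
simply.

The idea is as follows. Near the boundary, $P$ is a small perturbation of
$P_0=L+A_0$, where $A_0$ is a second order operator on the boundary with
principal symbol $a(y,\eta)$. Ellipticity means that $\hat a=a/|\eta|^2$ avoids
$(-\infty,0]$. If $\hat a$ were a constant $z$, one could replace $P_0$ by
$L+z\Lambda^2$, where $\Lambda^2=1+\Delta$, and separate variables. In general,
let $R_z$ be an operator on the boundary with symbol $(z-\hat a)^{-1}$. Then
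\begin{equation}\label{eq:idea}
(L+z\Lambda^2)R_z=R_zP_0+\Lambda^2+W_z,
\end{equation}
where $W_z$ is tangential and of first order. Apply the inverse of the Dirichlet
problem for $L+z\Lambda^2$, and integrate in $z$ around the range of $\hat a$.
The left hand side gives the identity. The one error of top order, $\Lambda^2$,
contributes a holomorphic function of $z$, and so it disappears. The resulting
formula (Proposition \ref{prop:representation}) expresses a solution through
$P_0u$ and its Dirichlet data, up to a lower order term. Substituting it into
the boundary condition leaves an elliptic system on the boundary.

The proof in \cite{gannot} carries the full boundary system through four
settings: the half-line, constant coefficients over a torus, variable
coefficients over a torus, and the manifold. It also needs the adjoint boundary
value problem and its ellipticity, bounds which are uniform over a family of
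frequency-dependent model problems, and results on weighted Sobolev spaces.
Here \eqref{eq:idea} replaces the passage through the torus, with its freezing
of coefficients and patching. The boundary system enters once, as a matrix to be
inverted, and its adjoint problem is never formed. In exchange, the standard
pseudodifferential calculus on a closed manifold is used. The facts taken from
it are listed in Section \ref{subsect:conventions}, and none of them involves a
boundary or a singular coefficient. No result of \cite{gannot} is assumed;
everything needed about the function spaces is proved in Section
\ref{sect:spaces}. The parameter-dependent variant of the theorem, which
\cite{gannot} states without proof, is not treated.

Several ingredients come from earlier work. The twisted Sobolev spaces are due
to Warnick \cite{warnick}. The treatment of traces as independent unknowns and
the description of norms by dilation are taken from \cite{gannot}, which follows
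Roitberg \cite{roitberg} and Kozlov--Maz'ya--Rossmann \cite{kmr}. The
Lax--Milgram step on the half-line and the closing perturbation argument also
have counterparts in \cite{gannot}. Reduction to the boundary goes back to
Calder\'on \cite{calderon}. That the Dirichlet-to-Neumann map of a Bessel
equation is a fractional power was shown by Caffarelli--Silvestre \cite{cs}, and
for more general operators in \cite{aew,st}. The contour integral is modeled on
the formula of Da Prato--Grisvard \cite{dpg} for the inverse of a sum of
operators, and on Seeley's use of approximate resolvents \cite{seeley}. Since it
is applied here to a symbol of order zero, the contour is compact and no
resolvent estimates are required.

Dirichlet and Robin conditions can also be handled by quadratic forms, as in
\cite{warnick} and Gannot--Wrochna \cite{gw}. General boundary conditions for
much larger classes of degenerate operators are studied by Mazzeo--Vertman
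\cite{mv} and Usula \cite{usula}. Those papers describe the parametrix in far
more detail, but they first develop calculi of interior, trace and Poisson
operators adapted to the degeneracy.

\section{Preliminaries}

\subsection{Conventions for operators on the boundary}\label{subsect:conventions}
Let $\overline X$ be a compact $n$-dimensional manifold with interior $X$,
boundary $Y$, and a fixed collar $[0,\varepsilon)_x\times Y$. Choose a
Riemannian metric on $Y$, and a smooth positive density on $\overline X$ which
is the product density near $Y$. Set $\Lambda=(1+\Delta_Y)^{1/2}$, and give
$H^r=H^r(Y)$ the norm $|g|_r=\|\Lambda^rg\|_{L^2(Y)}$. If $S$ is a differential
operator on $Y$ of order at most $d\in\mathbb R$, then $\sigma_d(S)$ is the part
of its symbol which is homogeneous of degree $d$. In particular
$\sigma_d(S)=0$ if $\ord S<d$.

Let $\Psi^d$ denote the pseudodifferential operators on $Y$ of order $d$ and
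type $(1,0)$. The following textbook facts will be used; see
\cite[Chapters I, II]{shubin}.\footnote{If $n=1$, then $Y$ is finite, every
operator on $Y$ is smoothing, and all symbol conditions are vacuous. The proofs
below then apply with $\hat a=1$ and $\Op(c)=cI$.}
\begin{enumerate}\itemsep4pt
\item[($\Psi1$)] Elements of $\Psi^d$ are bounded $H^r\to H^{r-d}$ for all $r$.
Under composition, orders add and principal symbols multiply. An element of
$\Psi^d$ with vanishing principal symbol lies in $\Psi^{d-1}$.
\item[($\Psi2$)] There is a linear map $\Op:C^\infty(S^*Y)\to\Psi^0$, continuous
into $\mathcal L(H^r)$ for every $r$, such that $\Op(b)$ has principal symbol
$b(y,\eta/|\eta|)$ and $\Op(1)=I$. (To arrange the last property, fix
$\rho\in S^*Y$ and add $b(\rho)(I-\Op(1))$ to $\Op(b)$.)
\item[($\Psi3$)] A square matrix over $\Psi^0$ whose principal symbol has a
uniformly bounded inverse for large $|\eta|$ is invertible over $\Psi^0$ modulo
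smoothing operators.
\item[($\Psi4$)] $\Lambda^r$ lies in $\Psi^r$ and has principal symbol
$|\eta|^r$. There is an orthonormal basis of $L^2(Y)$ consisting of smooth
functions $e_j$ with $\Lambda e_j=\lambda_je_j$, $\lambda_j\geq1$.
\end{enumerate}

\subsection{Bessel operators}
Fix $\nu>0$, and set
\[
\TP=x^{1/2-\nu}\partial_x\,x^{\nu-1/2},\qquad
\TP^*=-\partial_{1-\nu}=-\TP+(2\nu-1)x^{-1},\qquad L=\TP^*\TP .
\]
A Bessel operator of order $\nu$ is a second order differential operator $P$
with smooth coefficients on $X$ which in the collar is given by
\[
P=L+B(x)\TP+A(x),\qquad B(0)=0.
\]
Here $A(x)\in\mathrm{Diff}^2(Y)$ and $B(x)\in\mathrm{Diff}^1(Y)$ have complex
coefficients which are smooth up to $x=0$. Write $A_0=A(0)$, $P_0=L+A_0$ and
$a=\sigma_2(A_0)$. The weighted traces of a function $u$ are
\[
\gamma_-u=\lim_{x\to0}x^{\nu-1/2}u,\qquad
\gamma_+u=\lim_{x\to0}x^{1/2-\nu}\TP u .
\]
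The second formula is used only for $0<\nu<1$; for $\nu\geq1$ set $\gamma_+=0$.

\subsection{Ellipticity and the boundary symbol}
Let $\Omega=\mathbb C\setminus(-\infty,0]$, with the principal branch of all
powers. The operator $P$ is elliptic at $Y$ if $\xi^2+a(y,\eta)$ has no real
zero $\xi$ when $\eta\neq0$. Equivalently, $\hat a=a/|\eta|^2$ maps $S^*Y$ into
$\Omega$.

For $z\in\Omega$, the equation $(L+z)u=0$ on $\RP$ has the exponentially growing
solution $x^{1/2}I_\nu(z^{1/2}x)$, and the solution $x^{1/2}K_\nu(z^{1/2}x)$,
which decays exponentially together with its derivative. As $x\to0$ the latter
is asymptotic to a nonzero multiple of $x^{1/2-\nu}$ \cite[Chapter 7]{olver}.
If $0<\nu<1$, then $K_\nu$ is proportional to $I_{-\nu}-I_\nu$, so the decaying
solution can be normalized as
\[
k_z(x)=x^{1/2-\nu}F_-(zx^2)-\frac{c_\nu}{2\nu}z^\nu x^{1/2+\nu}F_+(zx^2),
\qquad c_\nu=2^{1-2\nu}\frac{\Gamma(1-\nu)}{\Gamma(\nu)},
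\]
with $F_\pm$ entire and $F_\pm(0)=1$. Hence $k_z,\TP k_z,Lk_z\in L^2(\RP)$, and
\begin{equation}\label{eq:k}
\gamma_-k_z=1,\qquad \gamma_+k_z=-c_\nu z^\nu .
\end{equation}

\section{Function spaces and mapping properties}\label{sect:spaces}

\subsection{The spaces $\Sob^s$}
On the cylinder $\RP\times Y$, let $\Sob^0=L^2$ with norm $\|\cdot\|_0$. Let
$\Sob^1$ and $\Sob^2$ be the Hilbert spaces of all $u\in L^2$ for which,
respectively,
\[
\|u\|_1^2=\|\TP u\|_0^2+\|\Lambda u\|_0^2,\qquad
\|u\|_2^2=\|Lu\|_0^2+\|\Lambda\TP u\|_0^2+\|\Lambda^2u\|_0^2
\]
is finite, with derivatives taken in distributions. Let $\Sob^{-s}$ be the
antidual of $\Sob^s$. When $Y$ is a point and $\Lambda=1$, these spaces are
denoted by $h^s$. Expand a function on the cylinder as
\[
u(x,y)=\sum_j\lambda_j^{1/2}u_j(\lambda_jx)e_j(y).
\]
Since $\TP$ is homogeneous under dilations, Parseval's formula gives
\begin{equation}\label{eq:parseval}
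\|u\|_s^2=\sum_j\lambda_j^{2s}\|u_j\|_{h^s}^2
\end{equation}
for $s=0,1,2$, and by duality for $s=-1,-2$. Thus $\Sob^s$ is a weighted direct
sum of copies of $h^s$.

If $u\in h^1$ is orthogonal in $h^1$ to $h^2$, then $(L+1)u=0$, so $u\in h^2$
and $u=0$. It follows that the inclusions $\Sob^2\subset\Sob^1\subset\Sob^0$ are
dense, and the $L^2$ pairing gives inclusions
$\Sob^0\subset\Sob^{-1}\subset\Sob^{-2}$.

\subsection{Weighted traces}
Set $\kappa=1-\nu$ if $0<\nu<1$, and $\kappa=1$ if $\nu\geq1$.

\begin{lem}\label{lem:green}
The traces $\gamma_-:\Sob^1\to L^2(Y)$ and $\gamma_+:\Sob^2\to L^2(Y)$ exist and
are bounded, and $\gamma_-=0$ if $\nu\geq1$. If $u\in\Sob^2$ and $v\in\Sob^1$,
then
\begin{gather}
|v(x)|_0\lesssim x^{\kappa-1/2}\|v\|_1\qquad(0<x\leq1),\label{eq:pointwise}\\
\langle Lu,v\rangle=\langle\TP u,\TP v\rangle
+\langle\gamma_+u,\gamma_-v\rangle_Y.\label{eq:green}
\end{gather}
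\end{lem}

\begin{proof}
The derivative of $x^{\nu-1/2}v$ is $x^{\nu-1/2}\TP v$, which is integrable near
zero with values in $L^2(Y)$. So $\gamma_-v$ exists, and by Cauchy--Schwarz
\[
|v(x)-x^{1/2-\nu}\gamma_-v|_0\leq(2\nu)^{-1/2}x^{1/2}\|\TP v\|_0 .
\]
Taking norms in $L^2(0,1)$ shows that
$|\gamma_-v|_0\lesssim\|v\|_0+\|\TP v\|_0$. It also shows that $\gamma_-v=0$ if
$\nu\geq1$, since then $x^{1/2-\nu}\notin L^2(0,1)$. This proves
\eqref{eq:pointwise}. If $\nu<1$, the same argument with $(\TP u,1-\nu)$ in
place of $(v,\nu)$ gives the claim about $\gamma_+$.

The function $G(x)=\langle\TP u(x),v(x)\rangle_Y$ and its derivative
$\langle\TP u,\TP v\rangle_Y-\langle Lu,v\rangle_Y$ are integrable on $\RP$.
Hence $G(0+)=\langle Lu,v\rangle-\langle\TP u,\TP v\rangle$. If $\nu<1$, this
limit is $\langle\gamma_+u,\gamma_-v\rangle_Y$. If $\nu\geq1$, it is zero,
because $x^{-1/2}G\in L^2(0,1)$ by \eqref{eq:pointwise}.
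\end{proof}

Since $\gamma_\pm u=\sum_j\lambda_j^{1\pm\nu}(\gamma_\pm u_j)e_j$, it follows
from \eqref{eq:parseval} that $\gamma_-:\Sob^s\to H^{s-1+\nu}$ is bounded for
$s=1,2$, and that $\gamma_+:\Sob^2\to H^{1-\nu}$ is bounded.

\subsection{The spaces $\TSob^s$}
For $0<\nu<1$ and $s=-1,0,1,2$, let $\TSob^s$ be the closed subspace of all
\[
U=(u,\phi_-,\phi_+)\in\Sob^s\times H^{s-1+\nu}\times H^{s-1-\nu}
\]
such that $\phi_-=\gamma_-u$ if $s\geq1$, and $\phi_+=\gamma_+u$ if $s=2$. These
spaces decrease as $s$ increases. The last component of $U$ is also written
$U_+$. \emph{When $\nu\geq1$, every space of boundary data in this paper is
replaced by $\{0\}$.} Then $\TSob^s=\Sob^s$, and both ranges of $\nu$ can be
treated together.

Define a bounded map $L:\TSob^0\to\Sob^{-2}$ by
\begin{equation}\label{eq:L}
\langle LU,v\rangle=\langle u,Lv\rangle+\langle\phi_+,\gamma_-v\rangle_Y
-\langle\phi_-,\gamma_+v\rangle_Y,\qquad v\in\Sob^2 .
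\end{equation}
By \eqref{eq:green}, the right hand side equals
$\langle\TP u,\TP v\rangle+\langle\phi_+,\gamma_-v\rangle_Y$ if $U\in\TSob^1$,
and it equals $\langle Lu,v\rangle$ if $U\in\TSob^2$. So
$L:\TSob^s\to\Sob^{s-2}$ is bounded for $s=0,1,2$, and it extends the
differential operator.\footnote{The boundary terms in Green's formula are
printed with the opposite sign in \cite{gannot}. The operator is defined there
by continuous extension, which forces the sign in \eqref{eq:L}.}

Let $\tilde h^s$ denote $\TSob^s$ when $Y$ is a point. Expand
$\phi_\pm=\sum_j\lambda_j^{1\pm\nu}\phi_{\pm,j}e_j$, and put
$U_j=(u_j,\phi_{-,j},\phi_{+,j})$. This identifies $\TSob^s$ with a weighted
direct sum of copies of $\tilde h^s$, and
\begin{equation}\label{eq:sum}
\|U\|_{\TSob^s}^2=\sum_j\lambda_j^{2s}\|U_j\|_{\tilde h^s}^2,\qquad
(LU)_j=\lambda_j^2\,LU_j .
\end{equation}

\subsection{Mapping properties}\label{subsect:mapping}
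An operator $S\in\Psi^d$ with $d=0,1,2$, acting in the $y$ variable, is bounded
$\Sob^s\to\Sob^{s-d}$ whenever both spaces are defined. This follows from the
definition if $s\geq d$, by duality if $s\leq0$, and from
$\Sob^1\subset L^2(\RP;H^1)$ if $(s,d)=(1,2)$. In each case the norm is
controlled by finitely many of the norms of $S:H^r\to H^{r-d}$. If $d=0$, then
$S$ commutes with $\gamma_\pm$. It therefore acts componentwise on $\TSob^s$,
and it commutes with the map \eqref{eq:L}.

In particular, $P_0U=LU+A_0u$ defines a bounded map $\TSob^s\to\Sob^{s-2}$ for
$s=0,1,2$. The rest of $P$ is small near the boundary. Fix
$\theta\in C_c^\infty([0,2))$ equal to one on $[0,1]$, and let
$E_\delta=\theta(x/\delta)(P-P_0)$.

\begin{lem}\label{lem:small}
For $s=0,1,2$, the operator $E_\delta$ extends from $\Sob^2$ to a map
$\Sob^s\to\Sob^{s-2}$ of norm $O(\delta^\kappa)$ as $\delta\to0$.
\end{lem}

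\begin{proof}
Write $E_\delta=B_\delta\TP+A_\delta$. The coefficients of $A_\delta,B_\delta$
and all their $y$ derivatives are $O(\delta)$, and they vanish for
$x\geq2\delta$. Let $u,v\in\Sob^2$. Since $\Sob^s\subset L^2(\RP;H^s)$ for
$s\geq 0$,
\[
|\langle A_\delta u,v\rangle|\lesssim\delta\|u\|_s\|v\|_{2-s}.
\]
The same bound holds for $\langle B_\delta\TP u,v\rangle$ if $s=1,2$, because
$\TP:\Sob^s\to L^2(\RP;H^{s-1})$ is bounded. For $s=0$, integrate by parts:
\[
\langle B_\delta\TP u,v\rangle=\langle u,-B_\delta^*\TP v+B'_\delta v\rangle,
\qquad B'_\delta=(2\nu-1)x^{-1}B_\delta^*-(\partial_xB_\delta^*).
\]
There is no boundary term, since \eqref{eq:pointwise} applied to $u$ and
$\Lambda v$ gives $\langle u(x),B_\delta^*v(x)\rangle_Y=O(x^{2\kappa})$. Now
$\|B_\delta^*\TP v\|_0\lesssim\delta\|v\|_2$. Moreover $B'_\delta(x)$ is bounded
$H^1\to H^0$ uniformly in $x$ and $\delta$, so by \eqref{eq:pointwise}
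\[
\|B'_\delta v\|_0^2\lesssim\int_0^{2\delta}|\Lambda v(x)|_0^2\,dx
\lesssim\delta^{2\kappa}\|v\|_2^2 .\qedhere
\]
\end{proof}

\subsection{Function spaces on a manifold}
For functions supported in a fixed compact subset of the open cylinder,
$\|\cdot\|_s$ is equivalent to the usual Sobolev norm. For $s=0,1,2$, let
$\Sob^s(X)$ consist of the $u\in H^s_{\mathrm{loc}}(X)$ which agree near $Y$
with an element of $\Sob^s$. The spaces $\Sob^{-s}(X)$ and $\TSob^s(X)$ are
formed as before. Smooth functions which are constant near $Y$ are multipliers
on all of these spaces. Elements supported in a fixed smaller collar can
therefore be regarded as living on $X$ or on the cylinder, with equivalent
norms. These are the spaces of \cite{gannot}; see Appendix \ref{app:density}.

For $U\in\TSob^0(X)$, define $PU\in\Sob^{-2}(X)$ by \eqref{eq:L}, with $Lv$
replaced by the formal adjoint $P^*v$. If $u$ is supported in $\{x<\delta\}$,
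then $PU=P_0U+E_\delta u$ by the integration by parts above. It follows that $P$
is bounded $\TSob^s(X)\to\Sob^{s-2}(X)$ for $s=0,1,2$, and that it extends the
differential operator on $\Sob^2(X)$.

\section{Elliptic boundary value problems}

Throughout this section $P$ is elliptic at $Y$. An operator which is said to be
bounded for $s=0,1,2$ is always a single operator, defined for $s=0$ and
restricted to the smaller spaces.

\subsection{The boundary value problem}
Let $0<\nu<1$. Fix an integer $J\geq0$ and real numbers
$\mu_1,\dots,\mu_{J+1}$ and $\tau_1,\dots,\tau_J$. Let $T^\pm=(T_k^\pm)$ be
columns of $J+1$ differential operators on $Y$, and let $C=(C_{kl})$ be a
$(J+1)\times J$ matrix of such operators, with
\[
\ord T_k^\pm\leq\mu_k-1\mp\nu,\qquad \ord C_{kl}\leq\mu_k+\tau_l .
\]
The further restrictions imposed on $\mu_k$ and $T_k^\pm$ in \cite{gannot} will
not be needed. The unknown is $\bU=(U,w)$, where $w=(w_1,\dots,w_J)$ consists of
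auxiliary distributions on $Y$. Set
\begin{gather*}
\mathscr P\bU=(PU,\;T^-\phi_-+T^+\phi_++Cw),\\
\mathcal X^s=\TSob^s\times\prod_lH^{s+\tau_l},\qquad
\mathcal Y^s=\Sob^{s-2}\times\prod_kH^{s-\mu_k},
\end{gather*}
and define $\mathcal X^s(X),\mathcal Y^s(X)$ in the same way. Then
$\mathscr P:\mathcal X^s(X)\to\mathcal Y^s(X)$ is bounded for $s=0,1,2$.
Replacing $P$ by $P_0$ gives an operator
$\mathscr P_0:\mathcal X^s\to\mathcal Y^s$ on the cylinder. A cutoff which
equals one near $Y$ acts on these spaces through the first component only. When
$\nu\geq1$, the convention above means that $\mathscr P=P$,
$\mathcal X^s=\Sob^s$ and $\mathcal Y^s=\Sob^{s-2}$.

\subsection{The Lopatinski\v{\i} condition}
Let $0<\nu<1$, and introduce the principal symbols
\[
\widehat T_k^\pm=\sigma_{\mu_k-1\mp\nu}(T_k^\pm),\qquad
\widehat C_{kl}=\sigma_{\mu_k+\tau_l}(C_{kl}).
\]
The Lopatinski\v{\i} condition requires that for every $(y,\eta)$ with
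$\eta\neq0$, the problem
\[
(L+a(y,\eta))u=0,\qquad
\widehat T^-\gamma_-u+\widehat T^+\gamma_+u+\widehat C\omega=0
\]
has no nonzero solution with $\omega\in\mathbb C^J$ and $u$ bounded as
$x\to\infty$. Such a $u$ is a multiple of $k_{a(y,\eta)}$. By \eqref{eq:k}, the
condition therefore says that the square matrix
\begin{equation}\label{eq:m}
m(y,\eta)=\big(\,\widehat T^--c_\nu a^\nu\,\widehat T^+,\ \widehat C\,\big)
\end{equation}
is invertible for $\eta\neq0$.

\subsection{The model Dirichlet problem}
For $z\in\Omega$, let $\mathscr D_zU=(LU+z\Lambda^2u,\ \phi_-)$.

\begin{lem}\label{lem:model}
For $s=0,1,2$, the map $\mathscr D_z:\TSob^s\to\Sob^{s-2}\times H^{s-1+\nu}$ is
an isomorphism, and its inverse is holomorphic in $z\in\Omega$. If $0<\nu<1$,
then
\begin{equation}\label{eq:modelDN}
\big(\mathscr D_z^{-1}(0,g)\big)_+=-c_\nu z^\nu\Lambda^{2\nu}g .
\end{equation}
\end{lem}

\begin{proof}
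First let $Y$ be a point. Set $V^0=h^0$, and $V^s=h^s\cap\ker\gamma_-$ for
$s=1,2$. If $U=(u,0,\phi_+)\in\tilde h^s$, then the restriction of $LU+zu$ to
$V^{2-s}$ depends only on $u\in V^s$. This defines maps
$\ell_s:V^s\to(V^{2-s})'$, and each of them is an isomorphism. For $s=1$ this is
the Lax--Milgram theorem, because the form
$\langle\TP u,\TP v\rangle+z\langle u,v\rangle$ has coercive real part after
multiplication by $z^{-1/2}$. If $f\in L^2$, then $u=\ell_1^{-1}f$ satisfies
$Lu=f-zu\in L^2$ in distributions, which gives the case $s=2$. Finally, $\ell_0$
is the adjoint of the map $\ell_2$ associated with $\bar z$.

Now consider the equation $\mathscr D_zU=(f,g)$. If $\nu\geq1$, it is just
$\ell_su=f$. If $\nu<1$, subtracting $g\,(k_z,1,-c_\nu z^\nu)\in\tilde h^2$ from
$U$ reduces it to the case $g=0$. Then $u$ must be
$\ell_s^{-1}(f|_{V^{2-s}})$, which settles the case $s=2$. If $s=0,1$, the
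functional $f-L(u,0,0)-zu$ on $h^{2-s}$ vanishes on $\ker\gamma_-$. It is
therefore of the form $v\mapsto\phi_+\overline{\gamma_-v}$ for exactly one
$\phi_+\in\mathbb C$. Hence $\mathscr D_z$ is a bounded bijection, and so an
isomorphism.

For general $Y$, expand $g$ in the same way as $\phi_-$. By \eqref{eq:sum}, the
equation $\mathscr D_zU=(f,g)$ becomes
\[
LU_j+zu_j=\lambda_j^{-2}f_j,\qquad \phi_{-,j}=g_j .
\]
This is the same one-dimensional problem for every $j$, so \eqref{eq:parseval}
and \eqref{eq:sum} show that $\mathscr D_z$ is an isomorphism. Its inverse is
holomorphic because $\mathscr D_z$ is affine in $z$. If $f=0$, then
$\phi_{+,j}=-c_\nu z^\nu g_j$, which is \eqref{eq:modelDN}.
\end{proof}

\subsection{Elliptic Bessel operators on the cylinder}
The next proposition is the central step.

\begin{prop}\label{prop:representation}
There are operators
\[
\mathcal G:\Sob^{s-2}\to\TSob^s,\qquad
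\mathcal R:\Sob^{s-1}\to\TSob^s,\qquad
\mathcal K:H^{s-1+\nu}\to\TSob^s,
\]
bounded for $s=0,1,2$, such that every $U=(u,\phi_-,\phi_+)\in\TSob^0$ satisfies
\begin{equation}\label{eq:representation}
U=\mathcal GP_0U+\mathcal Ru+\mathcal K\phi_- .
\end{equation}
If $0<\nu<1$, then $(\mathcal Kg)_+=Ng$, where $N\in\Psi^{2\nu}$ has principal
symbol $-c_\nu a^\nu$.
\end{prop}

\begin{proof}
Let $\Gamma\subset\Omega$ be the positively oriented boundary of the region
$\{t^{-1}<|z|<t,\ |\arg z|<\pi-t^{-1}\}$, with $t$ so large that this region
contains the compact set $\hat a(S^*Y)$. For $z\in\Gamma$, set
\[
R_z=\Op\Big(\frac1{z-\hat a}\Big),\qquad
W_z=\Lambda^2\Op\Big(\frac{\hat a}{z-\hat a}\Big)-R_zA_0 .
\]
For any $b\in C^\infty(S^*Y)$, the operators $\Lambda^2\Op(\hat ab)$ and
$\Op(b)A_0$ have the same principal symbol, so their difference lies in
$\Psi^1$. By ($\Psi2$) and the closed graph theorem, this difference depends
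continuously on $b$ in $\mathcal L(H^r,H^{r-1})$. Hence
$W_z:\Sob^{s-1}\to\Sob^{s-2}$ is norm continuous in $z$ for $s=0,1,2$, and $R_z$
is norm continuous on each of the spaces above. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
\cint R_z\,dz=I,\qquad \cint z^\nu R_z\,dz=\Op(\hat a^\nu).
\end{equation}

Since $zR_z=I+\Op(\hat a/(z-\hat a))$, one has
$z\Lambda^2R_z=R_zA_0+\Lambda^2+W_z$. As $R_z$ commutes with $L$, this proves
\eqref{eq:idea} on $\TSob^0$. In other words,
\[
R_zU=\mathscr D_z^{-1}(R_zP_0U+W_zu,\ R_z\phi_-)
+\mathscr D_z^{-1}(\Lambda^2u,\,0).
\]
Integrate over $\Gamma$. The last term is a holomorphic function on $\Omega$
with values in $\TSob^0$, so its integral vanishes. By \eqref{eq:cauchy}, what
remains is \eqref{eq:representation} with
\begin{gather*}
\mathcal Gf=\cint\mathscr D_z^{-1}(R_zf,0)\,dz,\qquad
\mathcal Ru=\cint\mathscr D_z^{-1}(W_zu,0)\,dz,\\
\mathcal Kg=\cint\mathscr D_z^{-1}(0,R_zg)\,dz .
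\end{gather*}
These operators are bounded by Lemma \ref{lem:model}, since $\Gamma$ is compact.
Finally, \eqref{eq:modelDN} and \eqref{eq:cauchy} give
$N=-c_\nu\Lambda^{2\nu}\Op(\hat a^\nu)$.
\end{proof}

\begin{cor}\label{cor:parametrix}
If $0<\nu<1$, assume the Lopatinski\v{\i} condition. Then there are operators
$\mathscr Q:\mathcal Y^s\to\mathcal X^s$ and
$\mathscr S:\mathcal X^{s-1}\to\mathcal X^s$, bounded for $s=0,1,2$, such that
\[
\bU=\mathscr Q\mathscr P_0\bU+\mathscr S\bU\qquad\text{for all }\bU\in\mathcal X^0 .
\]
\end{cor}

\begin{proof}
If $\nu\geq1$, this is \eqref{eq:representation}. If $0<\nu<1$, consider the
square system $M=(T^-+T^+N,\ C)$ on $Y$. The matrix
\[
\diag(\Lambda^{-\mu_1},\dots,\Lambda^{-\mu_{J+1}})\;M\,
\diag(\Lambda^{1-\nu},\Lambda^{-\tau_1},\dots,\Lambda^{-\tau_J})
\]
has entries in $\Psi^0$. Its principal symbol is $m(y,\eta/|\eta|)+o(1)$ as
$|\eta|\to\infty$, with $m$ as in \eqref{eq:m}. By ($\Psi3$) there is an
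operator
\[
M^\sharp:\prod_kH^{s-\mu_k}\to H^{s-1+\nu}\times\prod_lH^{s+\tau_l},
\]
bounded for all $s$, such that $M^\flat=I-M^\sharp M$ is smoothing.

Let $\mathscr P_0\bU=(f,g)$, and put $V=\mathcal Gf+\mathcal Ru$. By
\eqref{eq:representation}, $U=V+\mathcal K\phi_-$, and in particular
$\phi_+=V_++N\phi_-$. The boundary condition now reads $M(\phi_-,w)=g-T^+V_+$.
Therefore
\[
\bU=(V,0)+(\mathcal K\oplus I)
\big[M^\sharp(g-T^+V_+)+M^\flat(\phi_-,w)\big].
\]
The terms containing $f$ or $g$ define $\mathscr Q(f,g)$, and the terms
containing $\mathcal Ru$ or $M^\flat$ define $\mathscr S\bU$. The asserted
bounds follow from those of the factors.
\end{proof}

\subsection{Elliptic Bessel operators on a compact manifold with boundary}

\begin{theo}[{\cite[Theorem 5.1]{gannot}}]\label{theo:main}
Let $P$ be a Bessel operator of order $\nu>0$ which is elliptic at $Y$. If
$0<\nu<1$, let $(T^\pm,C)$ satisfy the Lopatinski\v{\i} condition. Then there is
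$\delta>0$ with the following property. Let
$\varphi,\chi\in C_c^\infty(\{0\leq x<\delta\})$, with $\varphi=1$ near $Y$ and
$\chi=1$ near $\supp\varphi$.
\begin{enumerate}\itemsep4pt
\item For $s=0,1,2$ there is $c>0$ such that every $\bU\in\mathcal X^s(X)$
satisfies
\begin{equation}\label{eq:main}
\|\varphi\bU\|_{\mathcal X^s(X)}\leq
c\big(\|\varphi\mathscr P\bU\|_{\mathcal Y^s(X)}
+\|\chi\bU\|_{\mathcal X^{s-1}(X)}\big).
\end{equation}
\item For $s=0,1$, if $\bU\in\mathcal X^s(X)$ and
$\varphi\mathscr P\bU\in\mathcal Y^{s+1}(X)$, then
$\varphi\bU\in\mathcal X^{s+1}(X)$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $\mathscr E_\delta\bU=(E_\delta u,0)$. By Lemma \ref{lem:small}, one can fix
$\delta$ so that $\mathscr Q\mathscr E_\delta$ has norm at most $1/2$ on each of
$\mathcal X^0,\mathcal X^1,\mathcal X^2$. The Neumann series for
$(I+\mathscr Q\mathscr E_\delta)^{-1}$ then converges on all three spaces.

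Let $\bU\in\mathcal X^0(X)$, and regard $\varphi\bU$ as an element of
$\mathcal X^0$. Since it is supported in $\{x<\delta\}$,
\[
(\mathscr P_0+\mathscr E_\delta)\varphi\bU=\mathscr P\varphi\bU
=\varphi\mathscr P\bU+([P,\varphi]\chi u,\,0).
\]
Corollary \ref{cor:parametrix} therefore gives
\begin{equation}\label{eq:final}
\varphi\bU=(I+\mathscr Q\mathscr E_\delta)^{-1}
\Big(\mathscr Q\,\varphi\mathscr P\bU+\mathscr Q([P,\varphi]\chi u,\,0)
+\mathscr S\varphi\chi\bU\Big).
\end{equation}
The commutator $[P,\varphi]$ is a first order operator whose coefficients have
compact support in the interior, so it is bounded $\Sob^{s-1}\to\Sob^{s-2}$ for
$s=0,1,2$. Thus, whenever $\varphi\mathscr P\bU\in\mathcal Y^s$ and
$\chi\bU\in\mathcal X^{s-1}$ for some $s\in\{0,1,2\}$, the right hand side of
\eqref{eq:final} lies in $\mathcal X^s$ and obeys the bound \eqref{eq:main}.
This proves both assertions.
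\end{proof}

\begin{rem}
In \cite{gannot}, the symbol of $C_{kl}$ is taken with respect to a chosen
integer $c_{kl}\leq\mu_k+\tau_l$. Here an entry of order less than
$\mu_k+\tau_l$ always contributes zero. Nothing is lost by this reading, because
the invertibility of \eqref{eq:m} is necessary for \eqref{eq:main}. To see this,
suppose that $m(y_0,\eta_0)$ annihilates a nonzero
$(\alpha,\omega)\in\mathbb C\times\mathbb C^J$. In coordinates centered at
$y_0$, let
\[
\psi_h(y)=h^{-(n-1)/4}\beta(h^{-1/2}y)e^{iy\cdot\eta_0/h},\qquad
0\neq\beta\in C_c^\infty(\mathbb R^{n-1}).
\]
As $h\to0$ one has $|\psi_h|_r\asymp h^{-r}$, and
$|h^dS\psi_h-\sigma_d(S)(y_0,\eta_0)\psi_h|_r=o(h^{-r})$ for every differential
operator $S$ of order at most $d$. Take
\[
u=\alpha h^{-1/2}\chi\,k_{a(y_0,\eta_0)}(x/h)\,\psi_h,\qquad
w_l=h^{\tau_l}\omega_l\psi_h .
\]
For $s=2$, the left hand side of \eqref{eq:main} is comparable to $h^{-2}$. The
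leading terms of $\varphi\mathscr P\bU$ cancel, so the right hand side is
$o(h^{-2})$.
\end{rem}

\appendix

\section{Comparison of function spaces}\label{app:density}

In \cite{gannot}, the spaces over a torus are defined as in Section
\ref{sect:spaces}, whereas those on $X$ are completions of a space
$\mathcal F_\nu$ of test functions. The following lemma shows that the two kinds
of definition agree. It is not otherwise used. On the cylinder, $\mathcal F_\nu$
is $C_c^\infty(\RP\times Y)$ if $\nu\geq1$. If $0<\nu<1$, it consists of the
functions
\[
x^{1/2-\nu}u_-(x^2,y)+x^{1/2+\nu}u_+(x^2,y),\qquad
u_\pm\in C_c^\infty([0,\infty)\times Y).
\]
Direct differentiation shows that $\mathcal F_\nu\subset\Sob^2$.

\begin{lem}
The space $\mathcal F_\nu$ is dense in $\Sob^s$ for $s=0,\pm1,\pm2$.
\end{lem}

\begin{proof}
Since $\Sob^2$ is dense in the other spaces, it suffices by \eqref{eq:parseval}
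to approximate $u\in h^2$. If $\nu<1$, subtract a combination of the functions
$\theta(x)x^{1/2\pm\nu}$, so that in all cases $\gamma_\pm u=0$. For
$v\in C_c^\infty(\RP)$, formula \eqref{eq:green} gives
$\|u-v\|_{h^2}\leq\|(L+1)(u-v)\|_{h^0}$. It therefore remains to show that
$(L+1)u$ lies in the $L^2$ closure of $(L+1)C_c^\infty(\RP)$. The orthogonal
complement of this space consists of the $L^2$ solutions of $(L+1)v=0$. It is
trivial if $\nu\geq1$, and it is spanned by $k_1$ if $\nu<1$. In the latter case
$\langle(L+1)u,k_1\rangle=\langle u,(L+1)k_1\rangle=0$ by \eqref{eq:green}.
\end{proof}

\begin{thebibliography}{KMR}

\bibitem[AEW]{aew} W.~Arendt, A.~F.~M. ter Elst and M.~Warma,
\emph{Fractional powers of sectorial operators via the Dirichlet-to-Neumann
operator}, Comm. Partial Differential Equations \textbf{43} (2018), 1--24.

\bibitem[CS]{cs} L.~Caffarelli and L.~Silvestre,
\emph{An extension problem related to the fractional Laplacian},
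Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem[Cal]{calderon} A.~P. Calder\'on,
\emph{Boundary value problems for elliptic equations}, Outlines of the Joint
Soviet--American Symposium on Partial Differential Equations, Novosibirsk, 1963,
303--304.

\bibitem[DG]{dpg} G.~Da Prato and P.~Grisvard,
\emph{Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles
op\'erationnelles}, J. Math. Pures Appl. \textbf{54} (1975), 305--387.

\bibitem[Gan]{gannot} O.~Gannot,
\emph{Elliptic boundary value problems for Bessel operators, with applications
to anti-de Sitter spacetimes}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018),
988--1029; arXiv:1507.02794.

\bibitem[GW]{gw} O.~Gannot and M.~Wrochna,
\emph{Propagation of singularities on AdS spacetimes for general boundary
conditions and the holographic Hadamard condition}, arXiv:1812.06564.

\bibitem[KMR]{kmr} V.~A. Kozlov, V.~G. Maz'ya and J.~Rossmann,
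\emph{Elliptic boundary value problems in domains with point singularities},
American Mathematical Society, 1997.

\bibitem[MV]{mv} R.~Mazzeo and B.~Vertman,
\emph{Elliptic theory of differential edge operators, II: boundary value
problems}, Indiana Univ. Math. J. \textbf{63} (2014), 1911--1955.

\bibitem[Olv]{olver} F.~W.~J. Olver,
\emph{Asymptotics and special functions}, Academic Press, 1974.

\bibitem[Roi]{roitberg} Ya.~Roitberg,
\emph{Elliptic boundary value problems in the spaces of distributions},
Kluwer, 1996.

\bibitem[See]{seeley} R.~T. Seeley,
\emph{Complex powers of an elliptic operator},
Proc. Sympos. Pure Math. \textbf{10} (1967), 288--307.

\bibitem[Shu]{shubin} M.~A. Shubin,
\emph{Pseudodifferential operators and spectral theory}, second edition,
Springer, 2001.

\bibitem[ST]{st} P.~R. Stinga and J.~L. Torrea,
\emph{Extension problem and Harnack's inequality for some fractional operators},
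Comm. Partial Differential Equations \textbf{35} (2010), 2092--2122.

\bibitem[Usu]{usula} M.~Usula,
\emph{Boundary value problems for $0$-elliptic operators},
Ars Inveniendi Analytica (2026), Paper No.~4; arXiv:2412.06084.

\bibitem[War]{warnick} C.~M. Warnick,
\emph{The massive wave equation in asymptotically AdS spacetimes},
Comm. Math. Phys. \textbf{321} (2013), 85--111.

\end{thebibliography}

\end{document}
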